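\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[textwidth=15cm,textheight=24cm,centering]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[The Hilbert matrix beyond Karapetrovi\'c's formula]{On the norm of the Hilbert matrix operator on weighted Bergman spaces beyond Karapetrovi\'c's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karapetrovi\'c conjectured that the Hilbert matrix operator has norm $\pi/\sin\pi a$, where $a=(2+\alpha)/p$, on the weighted Bergman space $A^p_\alpha$. The conjecture was recently disproved, which raises the question of what replaces it. In this article the norm is compared with the norm $\Lambda_a(q)$ of a positive integral operator on $L^q$ of an interval. For $p\ge 11$ and $a>1/2$, its $p$th power is shown to agree with $\Lambda_a(p)^p$ within ten per cent, and the norm itself equals $\Lambda_a((1+o(1))p)$ as $p\to\infty$, uniformly in $\alpha$. This gives the size of the norm where the conjecture fails, and it locates the exponent at which the failure begins. The growth of this critical exponent is determined at both ends of its range. Finally, the case $a=4/5$ is worked out.
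\end{abstract}

\maketitle

\section{Introduction}

The Hilbert matrix $(1/(n+k+1))_{n,k\ge0}$ acts on Taylor coefficients and so defines an operator $\Hi$ on spaces of analytic functions in the unit disk $\D$. Its spectrum on $\ell^2$ was found by Magnus \cite{M}. Diamantopoulos and Siskakis \cite{DS} wrote $\Hi$ as an average of weighted composition operators and estimated its norm on Hardy spaces, and Diamantopoulos \cite{Di} did the same on Bergman spaces. Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV} proved that the norm is $\pi/\sin(\pi/p)$ on $H^p$, and $\pi/\sin(2\pi/p)$ on $A^p$ when $p\ge4$. The remaining Bergman exponents $2<p<4$ were settled by Bo\v zin and Karapetrovi\'c \cite{BK}; see also \cite{LMW1}.

On the weighted space $A^p_\alpha$, the operator is bounded exactly when $1<2+\alpha<p$, see \cite{JK}. Karapetrovi\'c \cite{K1} conjectured that throughout this range
\begin{equation}\label{conj}
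\|\Hi\|_{A^p_\alpha\to A^p_\alpha}=\frac{\pi}{\sin\pi a},\qquad a=\frac{2+\alpha}{p}.
\end{equation}
The formula holds for $a\le1/2$ by \cite{K1,Da2}. Lindstr\"om, Miihkinen and Wikman \cite{LMW2} proved it in part of the range $a>1/2$, and this part was enlarged in \cite{K2,DK,Da2,BTW}. For large $p$ these results reach $a=2/3+o(1)$. Wulan, Zhou and Zhu \cite{WZZ} then proved \eqref{conj} for $p=2,4,6,8,10$, and disproved it for $a=0.800001$ and $p\ge1100000$. Two questions remain: what is the norm when \eqref{conj} fails, and where does the failure begin?

In this article both questions are reduced to a problem on an interval. Let $d\mu(t)=dt/(1-t^2)$ on $(0,1)$. For $1/2<a<1$ and $1\le q\le\infty$, let $\Lambda_a(q)$ be the best constant in the inequality
\[
\Big\|(1-r^2)^a\int_0^1\frac{f(t)}{1-rt}\,dt\Big\|_{L^q(\mu)}\le\Lambda_a(q)\,\big\|(1-t^2)^af\big\|_{L^q(\mu)}
\]
for measurable functions $f$. No analyticity is involved here, and the kernel is positive. Thus $\Lambda_a(q)$ is accessible to Schur's test, which is exact for such operators \cite{HS}. We shall see that $\Lambda_a$ is non-decreasing and that there is a critical exponent $P(a)\in(1,\infty]$ such that
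\[
\Lambda_a(q)=\frac{\pi}{\sin\pi a}\quad\text{if and only if}\quad q\le P(a).
\]
Our main result is the following.

\begin{thm}\label{main}
Let $p\ge11$, $2+\alpha<p<2(2+\alpha)$ and $a=(2+\alpha)/p$.
\begin{enumerate}
\item[(a)] We have $\;0.9\,\Lambda_a(p)^p\le\|\Hi\|^p_{A^p_\alpha\to A^p_\alpha}\le1.1\,\Lambda_a(p)^p$.
\item[(b)] There are numbers $\varepsilon_p\in[0,1/3]$, independent of $\alpha$ and tending to $0$ as $p\to\infty$, such that
\[
\Lambda_a\big((1-\varepsilon_p)p\big)\le\|\Hi\|_{A^p_\alpha\to A^p_\alpha}\le\Lambda_a\big((1+\varepsilon_p)p\big).
\]
\end{enumerate}
In particular, \eqref{conj} holds if $(1+\varepsilon_p)p\le P(a)$ and fails if $(1-\varepsilon_p)p>P(a)$.
\end{thm}

The second theorem makes this explicit. Put $A(a)=(a-\frac12)B(\frac12,1-a)$, where $B$ is the Beta function. On $(1/2,1)$ the function $A$ has a positive derivative and increases from $0$ to $\infty$. Let $a_*=0.712\ldots$ be the solution of $A(a_*)=1$.

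\begin{thm}\label{asym}
The exponent $P(a)$ is finite if and only if $a>a_*$. Moreover:
\begin{enumerate}
\item[(a)] $P(a)\asymp(a-a_*)^{-1/(1-a_*)}$ as $a\downarrow a_*$;
\item[(b)] $P(a)\sim\dfrac{e^2}{2}\,\dfrac{2^{1/(1-a)}}{1-a}\,\log\dfrac1{1-a}$ as $a\uparrow1$;
\item[(c)] for fixed $a>a_*$ and $\alpha=ap-2$, as $p\to\infty$,
\[
\|\Hi\|_{A^p_\alpha\to A^p_\alpha}=\Big(1-\frac{\log p}{2p}+O\Big(\frac1p\Big)\Big)\max_{0<r<1}\,(1-r^2)^a\int_0^1\frac{(1-t^2)^{-a}}{1-rt}\,dt.
\]
\end{enumerate}
\end{thm}

The maximum in (c) is $\Lambda_a(\infty)$. It is the norm of $\Hi$ on the Korenblum space of order $a$, which was studied in \cite{LMW1,Da1}.

We do not obtain a closed formula for the norm, and exponents $p<11$ are not treated. Nor do we prove that, for fixed $a$, formula \eqref{conj} changes from true to false exactly once. What is proved is that every change with $p\ge11$ takes place between $\frac34P(a)$ and $\frac32P(a)$, and at $p=(1+o(1))P(a)$ when $a\downarrow a_*$ or $a\uparrow1$.

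The proof rests on two key lemmas. The first compares integral means on tangent circles and bounds the Bergman norm by the norm of a slightly larger positive kernel. The second turns an extremal function on the interval into an analytic function on the disk. In both directions, the error is smaller than the effect of a small change of exponent. The extremal equations that we use go back to Boyd \cite{Bo} and were applied to $\Hi$, in a different form, in \cite{WZZ}. The deficit in Lemma \ref{Phi}(a) plays the part of the omitted inner disk in \cite{BK,LMW2}.

Section 2 fixes notation and introduces the kernels. Section 3 contains the one-dimensional estimates and the two key lemmas. In Section 4 the theorems are proved, and the case $a=4/5$ is treated in Example \ref{ex}.

\section{Preliminaries}

The space $A^p_\alpha$ consists of the analytic functions on $\D$ for which
\[
\|f\|^p=(\alpha+1)\int_\D|f(z)|^p(1-|z|^2)^\alpha\,dA(z)<\infty,
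\]
where $dA$ is normalized area measure. We write $\|\Hi\|$ for the operator norm on $A^p_\alpha$. Throughout,
\[
\frac12<a=\frac{2+\alpha}p<1,\qquad b=2a-1,\qquad\lambda=\frac\pi{\sin\pi a}\ge\frac1{1-a}.
\]
Also, $q'$ is the exponent conjugate to $q$, and $h_+=\max\{h,0\}$. For $f\in A^p_\alpha$ one has \cite{DS,K1}
\begin{equation}\label{rep}
\Hi f(z)=\int_0^1\frac{f(t)}{1-tz}\,dt=\int_0^1T_\tau f(z)\,d\tau,
\end{equation}
where $T_\tau f=\tau^{-1}\phi_\tau\cdot(f\circ\phi_\tau)$ and $\phi_\tau(z)=\tau/(1-(1-\tau)z)$. We shall use the lower bound $\|\Hi\|\ge\lambda$ from \cite[Theorem 1.1]{K1}.

For a kernel $L\ge0$ on $(0,1)^2$, let $\|L\|_q$ be the norm of $u\mapsto\int L(\cdot,t)u(t)\,d\mu(t)$ on $L^q(\mu)$. Then $\|L\|_\infty$ is the supremum of the row integrals and $\|L\|_1$ is the supremum of the column integrals. If $\theta_j\ge0$, $\sum\theta_j=1$ and $1/q=\sum\theta_j/q_j$, then H\"older's inequality gives
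\begin{equation}\label{holder}
\Big\|\prod L_j^{\theta_j}\Big\|_q\le\prod\|L_j\|_{q_j}^{\theta_j}.
\end{equation}
We have $\Lambda_a(q)=\|K\|_q$, where
\[
K(r,t)=\frac{(1-r^2)^a(1-t^2)^{1-a}}{1-rt}.
\]
The row and column integrals of $K$ are $\Phi_a(r)$ and $\Phi_{1-a}(t)$, where
\[
\Phi_c(r)=(1-r^2)^c\int_0^1\frac{(1-t^2)^{-c}}{1-rt}\,dt,\qquad0<c<1.
\]

We pass freely to the variables $x,y>0$ and $\delta\in(0,1/2)$ given by
\[
r=\tanh(x/2)=1-2\delta,\qquad t=\tanh(y/2),
\]
without renaming functions. Then $K(r,t)\,d\mu(t)=\K(x,y)\,dy$, where
\begin{equation}\label{conv}
\K(x,y)=k(y-x)\frac{m(y)}{m(x)},\qquad k(Y)=\frac{e^{aY}}{1+e^Y},\qquad m(y)=(1+e^{-y})^b.
\end{equation}
Thus $\Lambda_a(q)$ is the norm of $\K$ on $L^q(0,\infty)$. Note that $0<k<1$, $\int_\R k=\lambda$, $1\le m\le2$, and $m(y)\to1$ as $y\to\infty$. Hence $\Phi_a(1-)=\Phi_{1-a}(1-)=\lambda$. Testing on long intervals far to the right shows that $\Lambda_a(q)\ge\lambda$.

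The map $z=\tanh(w/2)$, $w=y+is$, takes the strip $|s|<\pi/2$ onto $\D$. It satisfies $1-|z|^2=|1-z^2|\cos s$ and $dz/dw=(1-z^2)/2$. Therefore, if $F(w)=(1-z^2)^af(z)$, then
\begin{equation}\label{strip}
\|f\|^p=c_\alpha\int I(s,F)\,d\gamma(s),\qquad I(s,F)=\int_\R|F(y+is)|^p\,dy,
\end{equation}
where $\gamma$ is the probability measure on $(-\pi/2,\pi/2)$ proportional to $\cos^\alpha s\,ds$. For $\alpha>1$ we have $\int\tan^2s\,d\gamma(s)=1/(\alpha-1)$.

Finally, we need Pinsker's inequality \cite[Lemma 2.5]{T}. If $\sigma\ll\sigma^0$ are probability measures and $\Delta=\sup_E|\sigma(E)-\sigma^0(E)|$, then $2\Delta^2\le\int\log(d\sigma/d\sigma^0)\,d\sigma$.

\section{Auxiliary results}

We begin with the row and column integrals. For $a=4/5$, a hypergeometric form of \eqref{exact} appears in \cite{WZZ}.

\begin{lem}\label{Phi}\
\begin{enumerate}
\item[(a)] $\Phi_{1-a}(t)\le\lambda-\frac{0.45}{1-a}(1-t^2)^{1-a}$.
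\item[(b)] If $a\le a_*$, then $\Phi_a<\lambda$ on $[0,1)$. If $a>a_*$, then $\Phi_a$ has a unique maximum point in $(0,1)$, the maximum is non-degenerate, and it exceeds $\lambda$.
\item[(c)] With $A=A(a)$,
\begin{equation}\label{exact}
\Phi_a(r)=r^b\Big(\lambda+\int_r^1(A-s)s^{-2a}(1-s^2)^{a-1}\,ds\Big).
\end{equation}
Consequently, as $\delta\to0$, uniformly for $2/3\le a<1$,
\begin{equation}\label{expand}
\log\frac{\Phi_a(r)}\lambda=\kappa\delta^a-2b\delta+O(\delta^{2a}),\qquad\kappa=\frac{4^a(A-1)}{2a\lambda}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The function $(1-r^2)^{-c}\Phi_c(r)$ has Taylor coefficients $m_j=\frac12B(\frac{j+1}2,1-c)$, and $(j+1-2c)m_j=(j-1)m_{j-2}$ for $j\ge2$. Comparing coefficients gives
\begin{equation}\label{ode}
r\Phi_c'(r)-(2c-1)\Phi_c(r)=(r-A(c))(1-r^2)^{c-1}.
\end{equation}

(a) Take $c=1-a$. Then $A_0:=-A(c)=\frac b2B(\frac12,a)\ge b$. Write $(1-t^2)^{-a}=\sum c_jt^{2j}$, so that $(j+1)c_{j+1}=(j+a)c_j$. Solving \eqref{ode} by power series, we get
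\[
\Phi_{1-a}'(t)=\sum_{j\ge0}c_jt^{2j}\Big(\frac{2j+1}{2j+2a}+A_0t\,\frac{2j+2a}{2j+2a+1}\Big)\ge\Big(\frac1{2a}+\frac b2\Big)t(1-t^2)^{-a}.
\]
The last constant is at least $\sqrt2-\frac12>0.9$. Now integrate from $t$ to $1$.

(b) Differentiating \eqref{ode} with $c=a$ gives
\[
(r^{1-b}\Phi_a')'=r^{-b}(1-r^2)^{a-2}Q(r),\qquad Q(r)=1-2(1-a)Ar-br^2.
\]
The polynomial $Q$ decreases from $1$ to $2(1-a)(1-A)$. If $A\le1$, it follows that $\Phi_a'>0$. If $A>1$, then $r^{1-b}\Phi_a'$ first increases from $0$ and then decreases to $-\infty$. So it has exactly one zero in $(0,1)$, and this zero is simple. Since $\Phi_a(1-)=\lambda$, the claims follow.

(c) Integrating \eqref{ode} from $r$ to $1$ gives \eqref{exact}. The integral there equals $(A-1)(4\delta)^a/(2a)+O((A+1)\delta^{1+a})$, and $A/\lambda$ is bounded. This proves \eqref{expand}.
\end{proof}

By part (a), $\Lambda_a(1)=\lambda$. By \eqref{holder}, $\log\Lambda_a(q)$ is a finite convex function of $1/q$, and it takes its least value at $q=1$. Hence $\Lambda_a$ is non-decreasing, and it is continuous on $(1,\infty)$. This justifies the definition of $P(a)$. By part (b), $P(a)=\infty$ for $a\le a_*$.

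\begin{lem}\label{column}
Let $\phi$ be a bounded function of $r$. Suppose that for some $r_0\in[0,1)$ we have $\phi\le0$ on $(0,r_0)$ and $\phi\ge0$ on $(r_0,1)$. If
\begin{equation}\label{crit}
\int_0^{1/2}(e^\phi-1)\,\big(4(1-\delta)\big)^{a-1}\delta^{a-2}\,d\delta\le\frac{0.45}{1-a},
\end{equation}
then $\|Ke^\phi\|_1\le\lambda$.
\end{lem}

\begin{proof}
The column integral of $K(e^\phi-1)$ is
\[
(1-t^2)^{1-a}\int_0^1(e^\phi-1)\frac{(1-r^2)^{a-1}}{1-r}\cdot\frac{1-r}{1-rt}\,dr.
\]
The last factor is decreasing in $r$ and lies in $[0,1]$. Replacing it by its value at $r_0$ can only increase the integral. Without that factor, the integral is the one in \eqref{crit}. The claim now follows from Lemma \ref{Phi}(a).
\end{proof}

The errors in both key lemmas will be measured by the function
\[
W(r,t)=\log\frac{1+t}{t(1+r)}=\omega(y)+\log(1+e^{-x})\ge0,\qquad\omega(y)=-\log(1-e^{-y}).
\]
For $0\le\eta\le1/10$ define
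\[
\psi_\eta(r)=\log\Big(\frac1\lambda\int_0^1K(r,t)e^{\eta W(r,t)}\,d\mu(t)\Big).
\]
In particular, $\psi_0=\log(\Phi_a/\lambda)$.

\begin{lem}\label{row}\
\begin{enumerate}
\item[(a)] Let $\eta\le1-a$ and $\theta=3a-2+\eta$. If $\theta\le0$, then $\psi_\eta\le0$. If $\theta>0$, then $\psi_\eta\le\theta\delta^a-(a-\eta+a\theta)\delta$.
\item[(b)] If $a>0.9$, then $\psi_{1/10}\le(4.5a-3.25)\delta^a-(2a^2-0.1)\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Substitute $t=1/(1+2s\delta)$, $0<s<\infty$, and put $z=(1-t)/(1+t)=s\delta/(1+s\delta)$. Then $1-t=2s\delta t$, $1-rt=2\delta t(1+s)$ and $|dt|=2\delta t^2\,ds$. Hence
\[
e^{\psi_\eta}=(1-\delta)^{a-\eta}\big\langle(1+z)^b(1-z)^{1-a-\eta}\big\rangle,
\]
where $\langle\cdot\rangle$ is the mean with respect to the probability measure $\lambda^{-1}s^{-a}(1+s)^{-1}ds$. Partial fractions give
\[
\langle z\rangle=\frac{\delta^a-\delta}{1-\delta}=\delta^a-\delta\,\frac{1-\delta^a}{1-\delta}\le\delta^a-a\delta.
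\]
In case (a), the arithmetic--geometric mean inequality gives $(1+z)^b(1-z)^{1-a-\eta}\le1+\theta z$. The claim follows from $\log(1+X)\le X$.

In case (b), put $\sigma=a-0.9$. Then $(1+z)^b(1-z)^{-\sigma}\le1+bz+2((1+s\delta)^\sigma-1)$. Using $1/(1+s)\le1/s$ and integrating by parts, we get
\[
\langle(1+s\delta)^\sigma-1\rangle\le\frac{\sigma\delta^a}{a\lambda}\int_0^\infty s^{-a}(1+s)^{\sigma-1}ds\le\frac{\sigma\delta^a}{a\lambda}\Big(\frac1{1-a}+\frac1{0.9}\Big)\le1.25\,\sigma\delta^a.
\]
Thus $\psi_{1/10}\le-(a-0.1)\delta+b(\delta^a-a\delta)+2.5\sigma\delta^a$, as claimed.
\end{proof}

Taking $\eta=0$ shows that $a_*\ge2/3$. The lemma also gives $\psi_{1/10}\le1.25\,\delta^a$ for every $a$. Since $\psi_\eta$ is convex in $\eta$, it follows that
\begin{equation}\label{convexeta}
\psi_\eta\le(1-10\eta)\psi_0+12.5\,\eta\,\delta^a.
\end{equation}

Let $0<\eta\le1/10$ and $n\ge4/\eta$. We call the pair $(\eta,n)$ \emph{admissible} for $a$ if there is a bounded function $\psi\ge\psi_\eta$ of $r$ with $\|Ke^{n\psi}\|_1\le\lambda$. In that case
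\begin{equation}\label{adm}
\|Ke^{\eta W-\psi}\|_\infty\le\lambda\quad\text{and}\quad\|Ke^{n\psi}\|_1\le\lambda.
\end{equation}
Since $K\le(Ke^{\eta W-\psi})^{n/(n+1)}(Ke^{n\psi})^{1/(n+1)}$, inequality \eqref{holder} then gives
\begin{equation}\label{Plow}
P(a)\ge n+1.
\end{equation}

\begin{lem}\label{pairs}\
\begin{enumerate}
\item[(a)] The pair $(1/10,40)$ is admissible for every $a$, and $\psi_{1/10}\le0.0054$.
\item[(b)] If $a>a_*$ is close to $a_*$, there is an admissible pair with $\eta=\kappa$ and $n\asymp\kappa^{-1/(1-a)}$.
\item[(c)] Let $0<\tau<1$, $c=1-a$ and $V=2e^{-2}c\,2^{-1/c}$. If $a$ is close enough to $1$, the pair $\big(c^2,(1-\tau)V^{-1}\log(1/c)\big)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu=b/(1-a)$, so that $a=(\nu+1)/(\nu+2)$. Consider $h(\delta)=\theta\delta^a-\beta\delta$ with $\theta,\beta>0$, and let $\rho=\theta/\beta$. Then $h>0$ exactly for $\delta<\rho^{\nu+2}$, and
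\begin{equation}\label{h}
\max h=(1-a)\theta(a\rho)^{\nu+1},\qquad\int_0^\infty h_+\,\delta^{a-2}\,d\delta=\frac{\theta\rho^\nu}{(1-a)\nu(\nu+1)}.
\end{equation}

(a) For $a\le19/30$ take $\psi=0$. Otherwise let $h$ be the majorant of $\psi_{1/10}$ given by Lemma \ref{row}, and take $\psi=h_+$. We claim that
\begin{equation}\label{four}
\rho^\nu\le\frac15,\qquad\rho^{\nu+2}\le0.06,\qquad\max h\le0.0054,\qquad\frac{3.7^{a-1}\,\theta}{\nu(\nu+1)}\le\frac1{20}.
\end{equation}
Given this, we have $e^{40h}-1\le1.12\cdot40h$ and $4(1-\delta)\ge3.7$ wherever $h>0$. By \eqref{h}, the integral \eqref{crit} with $\phi=40\psi$ is then at most $0.448/(1-a)$, and Lemma \ref{column} applies.

If $a>0.9$, then $\nu\ge8$, $\theta\le1.25$ and $\rho\le2/3$, and \eqref{four} is immediate. Let $19/30<a\le0.9$. Then
\[
\theta=3a-1.9=\frac{1.1\nu-0.8}{\nu+2},\qquad\frac1\rho=a+\frac{a-0.1}{3a-1.9}.
\]
The last expression is decreasing in $a$, so $\rho\le1/1.9<0.53$. Put $\xi=1/\nu\in(0,11/8)$. Replacing the first summand $a$ by $19/30$ gives
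\[
\log\frac1\rho\ge g(\xi):=\log\frac{479+88\xi}{330-240\xi}.
\]
The function $g$ is convex, $g(0.7)>1.2$ and $1.64<g'(0.7)<1.65$. Its tangent at $0.7$ therefore shows that $g(\xi)\ge1.64\,\xi>\xi\log5$. This proves the first two inequalities in \eqref{four}. The third follows from \eqref{h}, because $(1-a)\theta\le0.101$, $a^{\nu+1}\le1/2$ and $\rho^{\nu+1}\le0.106$.

Finally, $3.7^{1-a}\ge1+1.3(1-a)=(\nu+3.3)/(\nu+2)$. So the fourth inequality follows from $20(1.1\nu-0.8)\le\nu(\nu+1)(\nu+3.3)$. The difference of the two sides is
\[
(\nu-1.5)^2(\nu+3)+(4.3\nu^2-11.95\nu+9.25),
\]
which is positive because the quadratic has negative discriminant.

(b) There is $\beta>0$ such that $\psi_0\le\kappa\delta^a-2\beta\delta$ for all $\delta$ and all $a>a_*$ near $a_*$. For small $\delta$ this follows from \eqref{expand}. For the remaining $\delta$ it follows by continuity from $\Phi_{a_*}<\lambda$. Take $\eta=\kappa$, which is small. By \eqref{convexeta},
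\[
\psi_\eta\le\psi:=14\kappa\delta^a-\beta\delta.
\]
Let $\delta_0=(14\kappa/\beta)^{1/(1-a)}$ and $n=\tau/(\beta\delta_0)$, where $\tau\in(0,1)$ is to be chosen. With $\delta=\delta_0s$ we have $n\psi=\tau(s^a-s)$. Since $1/2\le(4(1-\delta))^{a-1}\le1$, the integral \eqref{crit} with $\phi=n\psi$ is at most $\delta_0^{a-1}$ times
\[
\int_0^1\big(e^{\tau(s^a-s)}-1\big)s^{a-2}ds-\frac12\int_{1/\tau}^{2/\tau}\big(1-e^{\tau(s^a-s)}\big)s^{a-2}ds,
\]
provided that $\delta_0\le\tau/4$. The first term is at most $2\tau/b$. For small $\tau$ we have $\tau(s-s^a)\ge1/2$ in the second, which is then at least $\tau^{1-a}/25$. So the difference is negative for a small fixed $\tau$, and Lemma \ref{column} applies.

(c) From $B(\frac12,c)=c^{-1}(1+2c\log2+O(c^2))$ and $\lambda=c^{-1}(1+O(c^2))$ we get $\kappa=1-3c+O(c^2)$. Hence, if $\theta=\kappa+O(c^2)$ and $\beta=2b$, then $\rho=\frac12(1-c+O(c^2))$, and \eqref{h} gives
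\begin{equation}\label{V}
\max h\sim V,\qquad\int_0^\infty h_+\,\delta^{a-2}\,d\delta=O(V)\qquad(c\to0).
\end{equation}
Take $\eta=c^2$. The majorant in Lemma \ref{row}(a) has $\rho=\frac12(1-c/2+O(c^2))<\frac12$, so $\psi_\eta\le0$ for $\delta\ge2^{-1/c}$. For smaller $\delta$, \eqref{expand} and \eqref{convexeta} give $\psi_\eta\le h:=(\kappa+Cc^2)\delta^a-2b\delta$ with an absolute constant $C$. We may thus take $\psi=h_+$. By convexity, $e^{n\psi}-1\le e^{n\max h}\psi/\max h$. By \eqref{V}, the integral \eqref{crit} is therefore $O(c^{-1+\tau/2})$, which is less than $0.45/c$ for small $c$.
\end{proof}

\begin{lem}\label{model}
Let $a>a_*$, $1\le q<\infty$ and $x_1\in\R$. Then
\begin{equation}\label{two}
\frac{e^{-4}}\lambda\int_{\{\Phi_a\ge\lambda\}}\Phi_a^q\,e^{-|x-x_1|}\,dx\le\Lambda_a(q)^q\le\lambda^q+2\int_0^\infty(\Phi_a^{q-1}-\lambda^{q-1})_+\,dx.
\end{equation}
Consequently, as $q\to\infty$, locally uniformly in $a\in(a_*,1)$,
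\begin{equation}\label{laplace}
\log\Lambda_a(q)=\log\Lambda_a(\infty)-\frac{\log q}{2q}+O\Big(\frac1q\Big).
\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{holder} to $K=(K/\Phi_a)^{1/q'}(K\Phi_a^{q-1})^{1/q}$ gives $\Lambda_a(q)^q\le\|K\Phi_a^{q-1}\|_1$. The upper bound follows, since $\K\le2$ and $\|K\|_1=\lambda$.

For the lower bound take $u(y)=k(y-x_1)^{1/q}$, so that $\int u^q\le\lambda$. Let $g(Y)=(1-a)Y_++a(-Y)_+$. Then $\frac12e^{-g}\le k\le e^{-g}$, and $\int gk\le1/(a(1-a))\le3\lambda/2$. Also, $|(\log k)'|\le1$ and $\K(x,y)\le2k(y-x)$. If $\Phi_a(x)\ge\lambda$, Jensen's inequality for the probability measure $\K(x,y)\,dy/\Phi_a(x)$ therefore gives
\[
q\log\frac{\K u(x)}{\Phi_a(x)}\ge-|x-x_1|-\log2-\frac2\lambda\int gk\ge-|x-x_1|-4.
\]
This proves \eqref{two}.

Now let $x_1$ be the maximum point of $\Phi_a$. The maximum is non-degenerate, and $(\Phi_a-\lambda)_+=O(e^{-ax})$ by \eqref{expand}. By Laplace's method, both outer terms in \eqref{two} are comparable to $\Lambda_a(\infty)^q/\sqrt q$.
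\end{proof}

We now come to the two key lemmas.

\begin{lem}\label{upper}
If $p\ge2$, then $\|\Hi\|\le\|Ke^{W/p}\|_p$.
\end{lem}

\begin{proof}
Put $J(r,f)^p=\int_{|z|=r}|f|^p\,|dz|$. Fix $r$ and $\tau$, and let $t=\phi_\tau(r)$. The map $\phi_\tau$ takes $|z|=r$ onto a circle $\Gamma$ that lies in $|w|\le t$ and passes through $t$. We have
\[
\int_\Gamma|f|^p\,|dw|\le J(t,f)^p.
\]
Indeed, the substitution $w=t(\zeta-1)/(\zeta+1)$ turns $f(w)(dw/d\zeta)^{1/p}$ into an $H^p$ function on the right half-plane and turns $\Gamma$ into a vertical line. The $L^p$ norm on such a line is at most the boundary norm.

Since $|\phi_\tau'|=(1-\tau)|\phi_\tau|^2/\tau$ and $p\ge2$, it follows that
\[
J(r,T_\tau f)^p=\frac{\tau^{1-p}}{1-\tau}\int_\Gamma|w|^{p-2}|f|^p\,|dw|\le\frac{\tau^{1-p}\,t^{p-2}}{1-\tau}\,J(t,f)^p.
\]
Apply Minkowski's inequality to \eqref{rep} and substitute
\[
\tau=\frac{t(1-r)}{1-rt},\qquad1-\tau=\frac{1-t}{1-rt},\qquad d\tau=\frac{1-r}{(1-rt)^2}\,dt.
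\]
The result is
\[
J(r,\Hi f)\le\int_0^1\Big(\frac{1-r}{t(1-t)}\Big)^{1/p}\frac{J(t,f)}{1-rt}\,dt.
\]
With $U_f(t)=(1-t^2)^{a-1/p}J(t,f)$, this reads $U_{\Hi f}(r)\le\int Ke^{W/p}\,U_f\,d\mu(t)$. Since $\|f\|^p=\frac{\alpha+1}\pi\int U_f^p\,d\mu$, the lemma follows.
\end{proof}

\begin{lem}\label{lower}
Let $P(a)<q\le p$. Then
\begin{enumerate}
\item[(a)] $\|\Hi\|^p\ge0.9\,\Lambda_a(q)^p$;
\item[(b)] $\|\Hi\|\ge\Lambda_a(q)$ if $p\ge(1+\frac2{\eta n})q$ for some admissible pair $(\eta,n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypothesis forces $a>a_*\ge2/3$. By \eqref{Plow} and Lemma \ref{pairs}(a), it also forces $q>41$, so $q'<1.025$.

\emph{Step 1: an extremal pair.} Let $\K_T$ be the kernel $\K$ restricted to $x<T$, and let $\Lambda_T$ be its norm on $L^q(0,\infty)$. Then $\Lambda_T\uparrow\Lambda_a(q)$. It thus suffices to prove the claims with $\Lambda_T$ in place of $\Lambda_a(q)$, for $T$ so large that $\Lambda_T>\lambda$.

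Since $\K_T\le C_Te^{-(1-a)y}$, the operator is compact and attains its norm at a non-negative function. By the equality case of H\"older's inequality, there are $u,v\ge0$ of norm one with
\[
\int\K_T(x,y)u(y)\,dy=\Lambda_Tv(x),\qquad\int\K_T(x,y)v(x)^{q-1}\,dx=\Lambda_Tu(y)^{q-1}.
\]
Here $v$ is bounded above and below on $(0,T)$, and $u^{q-1}\asymp e^{-(1-a)y}$. So all the expectations below are finite.

Let $\E$ denote expectation for the probability measure $\Lambda_T^{-1}\K_T(x,y)v(x)^{q-1}u(y)\,dx\,dy$. Its marginal densities are $v^q$ and $u^q$. Put
\[
\ell=\E\log\frac{v(x)}{u(y)}.
\]
For a function $\Psi(x,y)$ we have $\E[e^\Psi\Lambda_Tv/u]\le\|Ke^\Psi\|_\infty$ and $\E[e^\Psi\Lambda_T(u/v)^{q-1}]\le\|Ke^\Psi\|_1$. Since $\Lambda_T>\lambda$, Jensen's inequality gives
\[
\E\Psi+\ell\le\log\frac{\|Ke^\Psi\|_\infty}\lambda,\qquad\E\Psi-(q-1)\ell\le\log\frac{\|Ke^\Psi\|_1}\lambda.
\]
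The second inequality with $\Psi=0$ shows that $\ell\ge0$. The first with $\Psi=W/10$, together with Lemma \ref{pairs}(a), gives
\begin{equation}\label{EW1}
\E W+10\ell\le0.054.
\end{equation}
If $(\eta,n)$ is admissible, then \eqref{adm} gives $\eta\,\E W+\ell\le\E\psi\le(q-1)\ell/n$. Hence
\begin{equation}\label{EW2}
\E W+10\ell\le\frac{q\ell}{\eta n}.
\end{equation}

\emph{Step 2: the test function and its image.} On the strip $|\operatorname{Im}w|\le\pi/2$ define
\[
\varphi(w)=\frac1{\Lambda_T}\int_0^Tk(w-x)\frac{v(x)^{q-1}}{m(x)}\,dx.
\]
Then $u^{q-1}=m\varphi$ on $(0,\infty)$. The function $e^{-aw}\varphi(w)$ has positive real part, and $\varphi$ decays exponentially as $\operatorname{Re}w\to\pm\infty$. So $F=\varphi^{q'/p}$ is analytic, it is positive on $\R$, and
\[
F^p=u^qm^{-q'}\quad\text{on }(0,\infty).
\]
By \eqref{strip}, $f(z)=(1-z^2)^{-a}F(w)$ belongs to $A^p_\alpha$. Let $G(w)=(1-z^2)^a\Hi f(z)$, so that $G=\K F$ on $(0,\infty)$.

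Since $f>0$ on $(0,1)$, we have $\operatorname{Re}\Hi f>0$ in $\D$. Thus $G^p$ is analytic in the open strip. It is area-integrable on closed substrips because $\Hi f\in A^p_\alpha$. By the mean value property, it is then integrable on horizontal lines and tends to $0$ at both ends of each closed substrip. Cauchy's theorem shows that $\int G(y+is)^p\,dy$ does not depend on $s$. Hence $I(s,G)\ge\int_0^TG^p\,dx$ for all $s$.

The conditional density of $y$ given $x$ is $\K(x,y)u(y)/(\Lambda_Tv(x))$. By Jensen's inequality, $\E\log G(x)\ge\log\Lambda_T+\ell+\E\log F(y)$. A second application, with the density $v^q$, gives
\begin{equation}\label{out}
\log\int I(s,G)\,d\gamma\ge\E\log\frac{G(x)^p}{v(x)^q}\ge p\log\Lambda_T+(p-q)\ell-q'\,\E\log m(y).
\end{equation}

\emph{Step 3: the test function on the real axis.} We have $I(0,F)=R+\E\,m(y)^{-q'}$, where $R=\int_{-\infty}^0\varphi^{q'}$. For $x>0$ the quotient $k(y-x)/k(y)$ increases with $y$, and so does $\varphi/k$. Let $c_0=(\varphi(0)/k(0))^{q'}$. As $k<1$ and $a\ge2/3$,
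\[
R\le c_0\int_{-\infty}^0k\le c_0\int_0^1\frac{\zeta^{-1/3}}{1+\zeta}\,d\zeta=c_0\Big(\frac\pi{\sqrt3}-\log2\Big)<1.121\,c_0.
\]
For $y>0$ we have $k(y)m(y)\ge(e^{-y}/4)^{1-a}$. Since $(1-a)q'\le0.342$, it follows that
\[
\E\,\omega(y)\ge c_0\int_0^\infty\omega\,(km)^{q'}dy\ge c_0\,4^{-0.342}\sum_{j\ge1}\frac1{j(j+0.342)}\ge c_0\,\frac{4^{-0.342}}{1.342}\,\frac{\pi^2}6>0.762\,c_0.
\]
Thus $R\le1.48\,\E W$. Moreover, $0\le\log m\le\min\{\log2,\omega\}$, so
\[
\E\big[m(y)^{-q'}-1+q'\log m(y)\big]\le\frac{q'^2}2\,\E\log^2m(y)\le0.365\,\E W.
\]
Altogether,
\begin{equation}\label{axis}
I(0,F)-1+q'\,\E\log m(y)\le1.845\,\E W.
\end{equation}

\emph{Step 4: the test function off the real axis.} For $y\in\R$ consider the probability measures
\[
d\sigma_y(x)=\frac{k(y-x)v(x)^{q-1}}{\Lambda_T\,m(x)\varphi(y)}\,dx\ \text{ on }(0,T),\qquad d\sigma_y^0(x)=\frac{k(y-x)}\lambda\,dx\ \text{ on }\R.
\]
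Let $\Delta(y)=\sup_E|\sigma_y(E)-\sigma_y^0(E)|\le1$. For $y>0$, the measure $\sigma_y$ is the conditional law of $x$ given $y$. Pinsker's inequality therefore gives
\begin{equation}\label{pinsker}
2\,\E\Delta(y)^2\le\E\log\frac{\lambda\,v(x)^{q-1}m(y)}{\Lambda_T\,u(y)^{q-1}m(x)}\le q\ell+\E W.
\end{equation}
Fix $s$ with $|s|<\pi/2$, and put $Z=\varphi(y+is)/\varphi(y)$. Then $Z=\int\chi(y-x)\,d\sigma_y(x)$, where
\[
\chi(Y)=\frac{k(Y+is)}{k(Y)}=\frac{e^{ias}}{1-\vartheta+\vartheta e^{is}},\qquad\vartheta=\frac{e^Y}{1+e^Y}\in(0,1).
\]
By Cauchy's theorem, $\int\chi(y-x)\,d\sigma^0_y(x)=1$. The last denominator in $\chi$ has modulus at least $\cos(s/2)$, and its argument lies between $0$ and $s$. Hence $|Z|\le\sqrt2$ and $|\arg Z|<\pi/2$. Also, the range of $\chi$ has diameter at most $2|\sin(s/2)|/\cos^2(s/2)\le|\tan s|$. Thus
\[
|Z-1|\le\Delta(y)\,|\tan s|.
\]
We have $1-\cos(q'\theta)\le q'^2(1-\cos\theta)$ for $|\theta|\le\pi/2$, and $|Z|-\operatorname{Re}Z\le\frac12|Z-1|^2$. These give
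\[
|Z|^{q'}-\operatorname{Re}Z^{q'}\le\frac{q'^2}2\,|Z|^{q'-1}|Z-1|^2\le0.53\,\Delta(y)^2\tan^2s.
\]
By Cauchy's theorem, $\int\varphi(y+is)^{q'}dy=I(0,F)$. As $\varphi^{q'}\le u^q$ on $(0,\infty)$, we obtain
\[
I(s,F)-I(0,F)=\int_\R\varphi(y)^{q'}\big(|Z|^{q'}-\operatorname{Re}Z^{q'}\big)\,dy\le0.53\,\big(R+\E\Delta(y)^2\big)\tan^2s.
\]
Now $\alpha-1=ap-3\ge0.59\,p$, so $0.53\int\tan^2s\,d\gamma\le0.9/p$. Using \eqref{pinsker} and $p\ge q>41$, we conclude that
\begin{equation}\label{off}
\int I(s,F)\,d\gamma-I(0,F)\le\frac{0.9}p\Big(1.98\,\E W+\frac{q\ell}2\Big)\le0.044\,\E W+0.45\,\ell.
\end{equation}

\emph{Step 5: conclusion.} Combine \eqref{strip}, \eqref{out}, \eqref{axis} and \eqref{off}, using $\log X\le X-1$ for $X=\int I(s,F)\,d\gamma$. This gives
\[
p\log\|\Hi\|\ge p\log\Lambda_T+(p-q)\ell-1.9\,(\E W+10\ell).
\]
Part (a) follows from \eqref{EW1}, since $e^{-1.9\cdot0.054}>0.9$. Part (b) follows from \eqref{EW2}.
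\end{proof}

\section{The norm of the Hilbert matrix operator on $A^p_\alpha$}

We first absorb the factor $e^{W/p}$ of Lemma \ref{upper} into the exponent. Let $(\eta,n)$ be admissible, put $\epsilon=1/(\eta n)\le1/4$, and assume that $p\ge1+1/\eta$. Set
\[
\theta_1=\frac1{\eta p},\qquad\theta_2=\frac\epsilon p,\qquad\theta_3=1-\theta_1-\theta_2,\qquad q=\frac{p\,\theta_3}{1-\epsilon}.
\]
Then $1\le q\le p/(1-\epsilon)$ and $1/p=\theta_2+\theta_3/q$. Moreover,
\[
Ke^{W/p}=(Ke^{\eta W-\psi})^{\theta_1}(Ke^{n\psi})^{\theta_2}K^{\theta_3}.
\]
Lemma \ref{upper}, \eqref{holder} and \eqref{adm} give $\|\Hi\|\le\lambda^{1-\theta_3}\Lambda_a(q)^{\theta_3}\le\Lambda_a(q)$. Together with Lemma \ref{lower}(b), this yields
\begin{equation}\label{sandwich}
\Lambda_a\Big(\frac p{1+2\epsilon}\Big)\le\|\Hi\|\le\Lambda_a\Big(\frac p{1-\epsilon}\Big).
\end{equation}
(If $p/(1+2\epsilon)\le P(a)$, the left inequality is just $\|\Hi\|\ge\lambda$.)

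\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
(a) Write $Ke^{W/p}=(Ke^{W/10})^{10/p}K^{1-10/p}$. By Lemma \ref{upper}, \eqref{holder} and Lemma \ref{pairs}(a),
\[
\|\Hi\|^p\le(\lambda e^{0.0054})^{10}\Lambda_a(p-10)^{p-10}\le1.1\,\Lambda_a(p)^p.
\]
The lower bound is Lemma \ref{lower}(a) with $q=p$ if $p>P(a)$. Otherwise it follows from $\|\Hi\|\ge\lambda$.

(b) The pair $(1/10,40)$ in \eqref{sandwich} gives
\begin{equation}\label{third}
\Lambda_a(2p/3)\le\|\Hi\|\le\Lambda_a(4p/3)\qquad(p\ge11).
\end{equation}
It remains to show, for each $\tau\in(0,1/3)$, that
\begin{equation}\label{tau}
\Lambda_a((1-\tau)p)\le\|\Hi\|\le\Lambda_a((1+\tau)p)
\end{equation}
for all $a$ once $p$ is large. For $a\le a_*$, all three terms equal $\lambda$ by \eqref{third}.

Next let $a>a_*$ be close to $a_*$ or to $1$. In Lemma \ref{pairs}(b) and (c) we have $\eta n\to\infty$, so there is an admissible pair with $\epsilon\le\tau/2$. If $p\ge1+1/\eta$, then \eqref{tau} follows from \eqref{sandwich}. If $11\le p<1+1/\eta$, then $4p/3\le n+1\le P(a)$, and again all three terms equal $\lambda$.

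The remaining values of $a$ lie in a compact subset of $(a_*,1)$. There \eqref{laplace} gives, uniformly in $a$,
\[
p\log\frac{\Lambda_a((1\pm\tau)p)}{\Lambda_a(p)}=\pm\frac{\tau\log p}{2(1\pm\tau)}+O(1).
\]
For large $p$, \eqref{tau} now follows from part (a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{asym}}]
We know that $P(a)=\infty$ for $a\le a_*$. For $a>a_*$, Lemma \ref{Phi}(b) and \eqref{laplace} show that $P(a)<\infty$. Part (c) follows from \eqref{laplace} and Theorem \ref{main}(a). The lower bounds in (a) and (b) follow from \eqref{Plow} and Lemma \ref{pairs}, since
\[
\kappa\asymp a-a_*,\qquad\kappa^{-1/(1-a)}\asymp(a-a_*)^{-1/(1-a_*)}\qquad(a\downarrow a_*).
\]

For the upper bounds, suppose that $\psi_0\ge V_1>0$ on an $x$-interval of length $L\le1$. Then \eqref{two} gives $(\Lambda_a(q)/\lambda)^q\ge e^{qV_1-5}L/\lambda$, and hence
\begin{equation}\label{Pup}
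P(a)\le\frac{5+\log(\lambda/L)}{V_1}.
\end{equation}
Note that an interval $\delta_1\le\delta\le\delta_2$ corresponds to an $x$-interval of length at least $\log(\delta_2/\delta_1)$.

For $a$ near $a_*$ take $\delta_2=(\kappa/4b)^{1/(1-a)}$ and $\delta_1=\delta_2/2$. Between these points, \eqref{expand} gives $\psi_0\ge2b\delta-O(\delta^{2a})\ge b\delta_2/2$. So \eqref{Pup} yields $P(a)=O(\kappa^{-1/(1-a)})$, which proves (a).

For $a$ near $1$, let $\delta_2$ be the maximum point of $h=\kappa\delta^a-2b\delta$, so that $\delta_2\asymp2^{-1/(1-a)}$. Fix a small $\tau>0$ and let $\delta_1=(1-\tau)\delta_2$. Since $h(\delta)/\delta$ is decreasing, $h\ge(1-\tau)\max h$ on $[\delta_1,\delta_2]$. By \eqref{expand} and \eqref{V}, we have $\psi_0\ge(1-2\tau)V$ there when $a$ is close enough to $1$. As $\lambda\sim1/(1-a)$, inequality \eqref{Pup} gives
\[
P(a)\le\frac{1+o(1)}{(1-2\tau)V}\,\log\frac1{1-a}.
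\]
Letting $\tau\to0$ proves (b).
\end{proof}

We finish with the case $a=4/5$, which is essentially the one considered in \cite{WZZ}.

\begin{example}\label{ex}
Let $p\ge11$ and $\alpha=\frac45p-2$. Then
\[
\|\Hi\|^p\ge e^{p/10000-6.2}\Big(\frac\pi{\sin(4\pi/5)}\Big)^p.
\]
In particular, \eqref{conj} fails for every $p>62000$.
\end{example}

Here $A=1.88059\ldots$ and $\lambda=5.34479\ldots$. Put $\xi=1-r^2$. Using $(A-s)s^{-2a}\ge(A-1)s$ in \eqref{exact}, we get
\[
\psi_0\ge0.3\log(1-\xi)+\log(1+0.1029\,\xi^{0.8}).
\]
The right side is concave in $\xi$, and it exceeds $10^{-4}$ at $\xi=0.001$ and at $\xi=0.0025$. Since $|d\log\xi/dx|\le1$, it follows that $\psi_0\ge10^{-4}$ on an $x$-interval of length $0.9$. Take $x_1$ in \eqref{two} to be its midpoint. Theorem \ref{main}(a) then gives
\[
\|\Hi\|^p\ge0.9\cdot\frac{2(1-e^{-0.45})}{e^4\lambda}\,e^{p/10000}\lambda^p\ge e^{p/10000-6.2}\lambda^p.
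\]

\end{document}
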